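\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\UREA}{\mathbf{REA}_{\bigcup}}
\newcommand{\ACw}{\mathbf{AC}_{\omega}}
\newcommand{\CT}{\mathbf{CT}}
\newcommand{\RRS}{\mathbf{RRS}}
\newcommand{\NID}{\mathbf{NID}_1}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\Ser}{\mathbf{Ser}}
\newcommand{\Spr}{\mathbf{Spr}}
\newcommand{\Coeq}{\mathbf{Coeq}}
\newcommand{\emttind}{\mathbf{emTT}_{ind}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
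\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Mn}{\mathsf{M}}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\Bn}{\mathsf{B}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\pa}{\mathsf{par}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cov}{\lhd}

\begin{document}

\title[The independence of coinductive topological generation]{The independence of coinductive topological generation from constructive set theory with the Regular Extension Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Aczel's constructive set theory with the regular extension axiom, in which formal topologies can be generated by induction, does not support their generation by coinduction. It does not even prove that the positivity relation of the formal Cantor space is set-valued. Consequently this relation is not definable at the extensional level of the Minimalist Foundation with inductive covers.

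We also show that the Relation Reflection Scheme, the Set Generation Axiom, the elementary principle of non-deterministic inductive definitions and the existence of coequalizers of inductively generated formal topologies are unprovable, even with countable choice.

The proofs combine an absoluteness theorem for constructive universes with a model of small presheaves built over a permutation model. They assume the consistency of an inaccessible cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Formal Topology has two methods for producing a space from a set of axioms without using power sets. The \emph{cover relation}, which describes the open subsets, is generated by induction \cite{CSSV}. The \emph{positivity relation} of Martin-L\"of and Sambin, which describes the closed subsets, is generated by coinduction \cite{Sambin}. With classical logic each of the two relations is obtained from the other by complementation. With intuitionistic logic this is no longer possible, and one has to ask which principles each method requires.

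For induction there is a standard answer, namely Aczel's constructive set theory $\CZF$ with the regular extension axiom $\REA$ \cite{Aczel86,AR}. Some addition to $\CZF$ is needed already for the formal Baire space \cite{CR}. In \cite{MMR21} Maietti, Maschio and Rathjen added inductively generated covers to the Minimalist Foundation of \cite{M09}. They proved the intensional level consistent with the axiom of choice and the formal Church's thesis $\CT$ by a realizability semantics form\-al\-ized in $\CZF+\REA$, and they named coinductive generation as the next case to be treated.

That case was treated in \cite{MMR22}, where consistency is again reduced to that of $\CZF+\REA$. However, to interpret positivity relations as actual sets, that paper uses the union-closed form $\UREA$ of the regular extension axiom together with relativized dependent choice.

The same pattern occurs throughout the subject. Aczel introduced the Relation Reflection Scheme $\RRS$ as a substitute for dependent choice in coinductive definitions of classes \cite{Aczel08}. Palmgren constructed coequalizers of formal topologies in type theory, where dependent choice is available \cite{Palmgren}. The Set Generation Axiom of Aczel, Ishihara, Nemoto and Sangu \cite{AINS} and van den Berg's principle of non-deterministic inductive definitions \cite{vdB} were designed to isolate what such constructions use. Several theorems of constructive topology turned out to be equivalent to fragments of the latter \cite{HIKN}. All these principles hold in $\ZF$. As far as we know, it has remained open whether any of them goes beyond $\CZF+\REA$. For $\RRS$, for the Set Generation Axiom and for elementary non-deterministic definitions we know of no independence proof even over $\CZF$.

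The purpose of this paper is to show that they all go beyond $\CZF+\UREA$. The obstruction appears in the simplest example. A \emph{spread} is a set of binary strings which is closed under initial segments and in which every string has an immediate extension. To say that the positivity relation of the formal Cantor space is set-valued is to say:
\[
\tag{$\Spr$}\text{among the spreads included in a set $W\subseteq 2^{<\omega}$ there is a largest one.}
\]
Assume that $\ZFC$ is consistent with an inaccessible cardinal. We prove the following.
\begin{enumerate}
\item $\CZF+\UREA$ does not prove $\Spr$ (Theorem~\ref{cantor}). Hence coinductive generation cannot be defined from inductive generation at the extensional level of the Minimalist Foundation (Corollary~\ref{mf}).
\item Even with countable choice, $\CZF+\UREA$ proves none of the following: the existence of positivity relations, the elementary principle of non-deterministic inductive definitions, the Set Generation Axiom, $\RRS$, and the existence of coequalizers of inductively generated formal topologies (Theorem~\ref{main}).
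\item The first three principles in (2) are also unprovable in $\CZF+\REA$ with countable choice and $\CT$ (Corollary~\ref{church}).
\end{enumerate}
In particular, dependent choice cannot be dropped from the set-theoretic interpretation in \cite{MMR22}, nor weakened to countable choice.

The difficulty is that $\Spr$ follows from each of Power Set, full Separation and dependent choice. So it holds in the type-theoretic models of $\CZF$ and in all models of $\IZF$, and it does not raise the consistency strength.

Our argument has two main parts. First we show that whatever provably exists can be found inside any constructive universe, \emph{without relativizing its defining property}. This uses a Kripke model with two nodes, in the spirit of the Kleene--Aczel slash and of the Kripke models in \cite{Lubarsky,Iemhoff}. Then we construct a universe which satisfies dependent choice, inside a model of $\IZF$ which does not. It consists of presheaves with few generators. The closure properties of such presheaves are familiar from \cite{Rosicky,DayLack}, but here they are formed over Jensen's model for the failure of dependent choice \cite[Chapter~8]{Jech}. A finitary forcing finally moves the counterexample into the binary tree.

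The closest independence result known to us is that of Friedman, Gitman and Kanovei \cite{FGK}. They also adapt Jensen's idea, and show that reflection can fail in $\ZFC$ without Power Set. Such a classical model cannot satisfy $\CZF$, since $\CZF$ with classical logic is $\ZF$.

\section{Coinductive topological generation in constructive set theory}

Here we fix the theories and the principles under discussion. Our reference for constructive set theory is \cite{AR}.

The axioms of $\CZF$ are Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong Collection and Subset Collection. They all hold in $\IZF$, which has Power Set and full Separation. We write $\ACw$ for countable choice. For a formula $\varphi(x,y)$ we abbreviate
\[
\varphi[a,b]\ \equiv\ \forall x\in a\,\exists y\in b\,\varphi(x,y)\ \wedge\ \forall y\in b\,\exists x\in a\,\varphi(x,y).
\]

An inhabited transitive set $A$ is \emph{regular} if for every $a\in A$ and every set relation $\varphi$,
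\[
\forall x\in a\,\exists y\in A\,\varphi(x,y)\ \rightarrow\ \exists b\in A\ \varphi[a,b].
\]
By Strong Collection the same then holds for every formula $\varphi$. The axiom $\REA$ says that every set is included in a regular set. The axiom $\UREA$ requires in addition that this set be \emph{union-closed}, that is, closed under $a\mapsto\bigcup a$. We put
\[
\CZF^+\ \equiv\ \CZF+\UREA+\ACw .
\]

In the presence of $\REA$, Subset Collection is redundant. Indeed, if $A$ is regular, $a\in A$ and $a\times b\subseteq A$, then every total relation from $a$ to $b$ includes a total relation belonging to $A$. This gives Fullness, which implies Subset Collection over the other axioms.

An \emph{axiom set} consists of a set $A$, sets $I(x)$ for $x\in A$, and subsets $C(x,i)\subseteq A$ for $i\in I(x)$. A subset $X\subseteq A$ is \emph{splitting} if
\[
\forall x\in X\ \forall i\in I(x)\ \exists y\in C(x,i)\ \ y\in X .
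\]
The rules for the positivity relation $a\ltimes W$ in \cite{Sambin,MMR22} say that $\{a\mid a\ltimes W\}$ is a splitting subset of $W$ which includes every splitting subclass of $W$. They therefore imply the first of the following principles.

\begin{definition}\label{principles}\leavevmode
\begin{itemize}
\item[$\Pos$:] For every axiom set, every $W\subseteq A$ has a largest splitting subset.
\item[$\NID$:] For every axiom set there is a set $\GG$ of splitting subsets such that every splitting subset is the union of the members of $\GG$ which it includes.
\item[$\Ser$:] For every relation $R$ on a set $T$ there is a largest \emph{serial} subset of $T$. Here $X$ is serial if $\forall x\in X\,\exists y\in X\ xRy$.
\item[$\RRS$:] If a class $X$ is serial for a class relation $R$, then every subset of $X$ is included in a serial subset of $X$.
\item[$\Coeq$:] Any two parallel morphisms of inductively generated formal topologies have a coequalizer.
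\end{itemize}
\end{definition}

The principle $\NID$ is the elementary principle of non-deterministic inductive definitions. It follows from the finitary principle, which is equivalent to the Set Generation Axiom \cite{vdB}. It implies $\Pos$, by taking the union of the members of $\GG$ included in $W$. In turn $\Ser$ is the instance of $\Pos$ in which $W=A$ and each $I(x)$ is a singleton.

The axiom set of the formal Cantor space says that a string is covered by each of its initial segments, and by the pair of its immediate extensions \cite[Section~2]{MMR21}. Its splitting subsets are the spreads, which we allow to be empty. So $\Spr$ is also an instance of $\Pos$. Under dependent choice, the largest spread in $W$ is the union of the infinite paths lying in $W$.

Our counterexample will have the following form.

\begin{definition}
A \emph{graded graph} is a sequence $(T_n)_{n\in\omega}$ of pairwise disjoint sets with a relation $R\subseteq\bigcup_n T_n\times T_{n+1}$. We write $T=\bigcup_n T_n$.

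A \emph{chain} of length $n$ is a list $t_0,\dots,t_{n-1}$ with $t_k\in T_k$ whose consecutive entries are related by $R$. An \emph{infinite fan} is a sequence of finite lists $L_k\in\List(T_k)$ such that for every $n$ there is a chain of length $n$ in which each $t_k$ is an entry of $L_k$.
\end{definition}

\section{Universes and provable existence statements}

Here we show that a universe contains witnesses for all existence theorems of $\CZF^+$.

\begin{definition}
A \emph{universe} is a union-closed regular set $M$ such that:
\begin{enumerate}
\item $\omega\in M$, and $M$ is closed under pairing;
\item $\{x\in a\mid\theta(x)\}\in M$ for $a\in M$ and $\theta$ bounded with parameters in $M$;
\item every element of $M$ is included in a union-closed regular set which belongs to $M$.
\end{enumerate}
\end{definition}

\begin{definition}
Given $M$, we translate each formula $\varphi$ into a formula $\varphi^*$. The translation leaves atomic formulas and $\bot$ unchanged and commutes with $\wedge$ and $\vee$. The other clauses are
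\begin{align*}
(\varphi\rightarrow\psi)^*&\equiv(\varphi^*\rightarrow\psi^*)\wedge(\varphi\rightarrow\psi),\\
(\forall x\,\varphi)^*&\equiv(\forall x\in M\,\varphi^*)\wedge\forall x\,\varphi,\\
(\exists x\,\varphi)^*&\equiv\exists x\in M\,\varphi^* .
\end{align*}
\end{definition}

Thus $\varphi^*$ is forcing at the root of a Kripke model whose two nodes are $M$ and the class of all sets. Let $M$ be transitive and let all parameters be in $M$. By induction on formulas:
\begin{itemize}
\item $\varphi^*$ implies $\varphi$;
\item the translation commutes with bounded quantifiers, up to equivalence;
\item $\varphi^*$ is equivalent to $\varphi$ if $\varphi$ is bounded, or of the form $\forall x\,\theta$ with $\theta$ bounded.
\end{itemize}

\begin{theorem}\label{star}
If $\CZF^+$ proves a sentence $\varphi$, then it proves that $\varphi^*$ holds for every universe $M$.
\end{theorem}

\begin{proof}
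If $\psi$ follows from hypotheses $\Phi$ in intuitionistic logic, then $\Phi^*$ implies $\psi^*$ for all parameters in $M$. This is proved by induction on derivations. In the introduction rules for $\rightarrow$ and $\forall$, the first conjunct comes from the induction hypothesis. The second comes from the derivation itself, since $\Phi^*$ implies $\Phi$.

It remains to treat the axioms other than Subset Collection. Their untranslated conjuncts hold because we reason in $\CZF^+$.

Extensionality is the universal closure of a bounded formula. Pairing, Union, Infinity and Bounded Separation assert the existence of a set with a bounded property, and that set lies in $M$ by the definition of a universe.

For Set Induction, assume the translation of $\forall x\,(\forall y\in x\,\varphi(y)\rightarrow\varphi(x))$. This formula itself then holds, so $\forall x\,\varphi$. Set Induction applied to $x\in M\rightarrow\varphi^*(x)$ gives $\forall x\in M\,\varphi^*$.

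For Strong Collection, the translated hypothesis gives $\forall x\in a\,\exists y\in M\,\varphi^*(x,y)$. Regularity yields $b\in M$ with $\varphi^*[a,b]$, which is equivalent to $(\varphi[a,b])^*$.

For $\UREA$, the formula ``$A$ is regular and union-closed and includes $a$'' can be written as $\forall r\,\theta$ with $\theta$ bounded. So it is equivalent to its translation, and clause (3) applies.

For $\ACw$, a total relation from $\omega$ to $a\in M$ includes a function $f$. Each pair $(n,f(n))$ is in $M$, so $f\in M$ by regularity.
\end{proof}

\begin{corollary}\label{witness}
Let $\theta$ be bounded and let $\varphi$ be arbitrary. If $\CZF^+$ proves $\forall x\,(\theta(x)\rightarrow\exists y\,\varphi(x,y))$, then it proves that every universe $M$ satisfies
\[
\forall x\in M\,(\theta(x)\rightarrow\exists y\in M\,\varphi(x,y)).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{star}, and use $\theta\rightarrow\theta^*$ and $\varphi^*\rightarrow\varphi$.
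\end{proof}

The quantifiers inside $\varphi$ still range over all sets. We shall use the corollary with the bounded hypothesis that $x$ is a graded graph.

\section{A presheaf model with a universe not closed under coinduction}

Here we prove the following theorem, on which all our independence results rest.

\begin{theorem}\label{model}
If $\ZFC$ is consistent with an inaccessible cardinal, then $\IZF+\UREA+\ACw$ is consistent with the existence of a universe $M$ and a graded graph $((T_n)_n,R)\in M$ such that:
\begin{enumerate}
\item[(a)] dependent choice, with a prescribed first term, holds for every total relation on a set belonging to $M$;
\item[(b)] there is a serial set $X\subseteq T$ containing an element $t_0$ of $T_0$;
\item[(c)] the graph has no infinite fan.
\end{enumerate}
\end{theorem}

\subsection{The permutation model}

We start in set theory with atoms and the axiom of choice, with an inaccessible cardinal $\kappa$. The atoms form a tree $\TT$ isomorphic to $\kappa^{<\omega}$. We write $\TT_n$ for its $n$-th level and $\Ch(t)$ for the set of children of $t$. The \emph{cone} of $t$ consists of $t$ and its descendants.

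A \emph{support} is a nonempty set $E\subseteq\TT$ of size less than $\kappa$ which is closed under ancestors and includes no infinite branch. Let $\fix(E)$ be the group of tree automorphisms fixing $E$ pointwise. A set is \emph{supported} by $E$ if it is fixed by $\fix(E)$. Supports are closed under finite unions and under automorphisms. Hence the hereditarily supported sets form a model $\NN$ of $\ZF$ with a set of atoms \cite[Chapter~4]{Jech}. It satisfies Collection and contains the tree $\TT$ and all pure sets.

Part (1) of the next lemma is Jensen's argument. Part (2) is an instance of Blass's small violations of choice \cite{Blass}.

\begin{lemma}\label{perm}\leavevmode
\begin{enumerate}
\item In $\NN$ every family of nonempty sets indexed by an ordinal $\lambda<\kappa$ has a choice function.
\item There is $S\in\NN$ such that, in $\NN$, every set is the image of a subset of $\eta\times S$ for some ordinal $\eta$.
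\item If a family of atoms indexed by a pure set belongs to $\NN$, then its range is included in a support.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ support $(Y_i)_{i<\lambda}$. Outside $\NN$, choose $y_i\in Y_i$ and supports $E_i\supseteq E$ of $y_i$. For $e\in E$ choose pairwise disjoint sets $D_{e,i}\subseteq\Ch(e)\setminus E$, for $i<\lambda$, each of size $\kappa$. By permuting cones we find $\pi_i\in\fix(E)$ which, for every $e\in E$, sends the children of $e$ lying in $E_i\setminus E$ into $D_{e,i}$.

The set $E'=E\cup\bigcup_i\pi_iE_i$ has size less than $\kappa$. An infinite branch in $E'$ would leave $E$ through some $D_{e,i}$. It would then lie entirely in $\pi_iE_i$, which is impossible. So $E'$ is a support, and it supports the choice function $i\mapsto\pi_iy_i$.

(2) Let $S$ be the set of all enumerations of supports by ordinals less than $\kappa$. Let $E$ support $Y$. Choose representatives $(y_\xi)_{\xi<\eta}$ of the $\fix(E)$-orbits in $Y$, and an enumeration $s_\xi$ of a support of each $y_\xi$. The assignment $(\xi,\pi s_\xi)\mapsto\pi y_\xi$, for $\pi\in\fix(E)$, is well defined, is onto $Y$, and is supported by $E$.

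(3) If $E$ supports the family, then $\fix(E)$ fixes each of its values. But an atom outside $E$ is moved by exchanging its cone with that of a sibling outside $E$.
\end{proof}

For the rest of this section we work in $\NN$, unless stated otherwise. The words ``fewer than $\lambda$'' mean ``indexed by an ordinal less than $\lambda$''. By Collection and Lemma~\ref{perm}(1) we may always make fewer than $\kappa$ choices, even from classes.

\subsection{The presheaf model}

Let $V_\alpha(\TT)$ be the cumulative hierarchy of $\NN$ over the atoms. Let $\CC$ be the small category of nonempty sets belonging to $V_\kappa(\TT)$ and all functions between them. Its objects are called \emph{stages}. Since $\kappa$ is regular, $V_\kappa(\TT)$ is closed under products of fewer than $\kappa$ sets, as well as under subsets and power sets.

We recall the presheaf model of set theory over $\CC$ \cite{Fourman,Gambino05}. By recursion, a \emph{name at $\Gamma$} is a set $a$ of pairs $(f,b)$, where $f:\Delta\to\Gamma$ and $b$ is a name at $\Delta$, such that $(f,b)\in a$ implies $(fg,b\cdot g)\in a$. Restriction is defined by
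\[
a\cdot f=\{(g,b)\mid (fg,b)\in a\}.
\]
The \emph{rank} of $a$ is the least ordinal above the ranks of all $b$ with $(f,b)\in a$. Restriction does not increase rank, and the names of bounded rank form a set.

We put $\Gamma\Vdash a=b$ if $a=b$, and $\Gamma\Vdash b\in a$ if $(\id,b)\in a$. No stage forces $\bot$. The connectives $\wedge,\vee$ and the quantifier $\exists$ are evaluated at the current stage, while $\rightarrow$ and $\forall$ range over all restrictions. This interpretation validates $\IZF$, and the verification uses no choice. Membership is defined at every stage by the same clause, so we do not display the restriction of parameters.

The name \emph{generated} by a family of pairs $(f_i:\Delta_i\to\Gamma,\ a_i)$ is the set of all $(f_ig,\,a_i\cdot g)$. Pairs with empty domain are allowed in such a family and are ignored. If $a$ is generated in this way, the definitions give:
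\begin{enumerate}
\item[(G1)] $\Gamma\Vdash\forall x\in a\,\varphi(x)$ if and only if $\Delta_i\Vdash\varphi(a_i)$ for all $i$;
\item[(G2)] for $h:\Theta\to\Gamma$, the name $a\cdot h$ is generated by the projections $\Theta\times_\Gamma\Delta_i\to\Theta$, paired with the restrictions of the $a_i$ along the other projections.
\end{enumerate}

The pair of $a$ and $b$ is generated by $(\id,a)$ and $(\id,b)$, and ordered pairs $\langle a,b\rangle$ are formed from pairs as usual. The set $\omega$ is generated by the pairs $(\id,\check n)$, where $\check n$ is the $n$-th numeral. If each $a_i$ is generated by pairs $(g_{ik},a_{ik})$, then $\bigcup a$ is generated by the pairs $(f_ig_{ik},a_{ik})$.

A system of sets of names $\Bn(\Gamma)$ which is closed under restriction determines the name
\[
\widehat{\Bn}=\{(\Gamma\to1,\ b)\mid b\in\Bn(\Gamma)\}
\]
at $1$. It satisfies $\Gamma\Vdash b\in\widehat\Bn$ exactly when $b\in\Bn(\Gamma)$.

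\begin{lemma}\label{ambient}
The presheaf model validates $\ACw$ and $\UREA$.
\end{lemma}

\begin{proof}
If $\Gamma\Vdash\forall n\in\omega\,\exists y\,\varphi(n,y)$, choose $y_n$ with $\Gamma\Vdash\varphi(\check n,y_n)$. The pairs $(\id,\langle\check n,y_n\rangle)$ generate a choice function.

For $\UREA$, let $a$ be a name. Take a set $K$ closed under ordered pairs which includes the set $S$ of Lemma~\ref{perm}(2), the set of maps of $\CC$, and the transitive closure of $a$. Call a set \emph{$K$-bounded} if it is the image of a subset of $K$.

Suppose that $I$ is $K$-bounded and $\forall i\in I\,\exists y\,\psi(i,y)$. Then there is a $K$-bounded set of pairs $(i,y)$ satisfying $\psi$ in which every $i\in I$ occurs. Indeed, collect witnesses into a set and present it as the image of a subset of $\eta\times S$. For each $(i,s)\in I\times S$, take the least $\xi$, if there is one, such that the image of $(\xi,s)$ is a witness for $i$. Applying this to witnesses which are surjections, we see that a $K$-bounded union of $K$-bounded sets is $K$-bounded.

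Let $\Bn(\Gamma)$ consist of the names at $\Gamma$ which are $K$-bounded and whose second components again lie in $\Bn$. Their ranks are below the successor of the cardinality of $K$, computed outside $\NN$, so they form a set. The system $\Bn$ contains $a$. It is closed under restriction and under the union of names, and $\widehat\Bn$ is forced to be transitive.

Finally let $u\in\Bn(\Gamma)$ and $\Gamma\Vdash\forall x\in u\,\exists y\in\widehat\Bn\,\varphi(x,y)$. Collect a $K$-bounded set of triples $(f,x,y)$ with $(f,x)\in u$, $y\in\Bn(\operatorname{dom}f)$ and $\operatorname{dom}f\Vdash\varphi(x,y)$, in which every element of $u$ occurs. The pairs $(f,y)$ generate a name $b\in\Bn(\Gamma)$ with $\Gamma\Vdash\varphi[u,b]$.
\end{proof}

\subsection{The universe of names with few generators}

\begin{definition}
Let $\lambda\le\kappa$ be an uncountable regular cardinal. Let $\DD$ be a class of maps of $\CC$ which contains the identities and is closed under composition and under nonempty pullbacks. By recursion on rank, $\Hn_{\DD,\lambda}(\Gamma)$ consists of the names at $\Gamma$ generated by fewer than $\lambda$ pairs $(f_i,a_i)$ with $f_i\in\DD$ and $a_i\in\Hn_{\DD,\lambda}(\operatorname{dom}f_i)$.

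We write $\Mn$ for $\Hn_{\DD,\kappa}$ when $\DD$ is the class of all maps.
\end{definition}

By induction, these names have rank less than $\lambda$ and are closed under restriction, using (G2).

\begin{lemma}\label{regular}
The name $\widehat\Hn_{\DD,\lambda}$ is forced to be regular, union-closed, closed under pairing, and to contain $\omega$.
\end{lemma}

\begin{proof}
Transitivity holds because the second components of a name are restrictions of its generators. The claims about unions, pairs and $\omega$ follow from the generators given above.

Let $a$ be generated by pairs $(f_i,a_i)$ as in the definition, and suppose $\Gamma\Vdash\forall x\in a\,\exists y\in\widehat\Hn_{\DD,\lambda}\,\varphi(x,y)$. Choose $b_i\in\Hn_{\DD,\lambda}(\Delta_i)$ with $\Delta_i\Vdash\varphi(a_i,b_i)$. The name $b$ generated by the pairs $(f_i,b_i)$ lies in $\Hn_{\DD,\lambda}(\Gamma)$, and $\Gamma\Vdash\varphi[a,b]$ by (G1).
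\end{proof}

A sieve on $\Gamma$ is \emph{small} if it is generated by fewer than $\kappa$ maps. For $f:\Delta\to\Gamma$ and a sieve $U$ on $\Delta$, let $\exists_fU=\{fu\mid u\in U\}$. Let $\forall_fU$ be the sieve of those $h$ such that $hg=fu$ implies $u\in U$, for all $g$ and $u$.

\begin{lemma}\label{sieves}
Small sieves are closed under pullback, $\exists_f$, $\forall_f$, implication, and unions and intersections of fewer than $\kappa$ sieves.
\end{lemma}

\begin{proof}
The cases of pullback, $\exists_f$ and union are immediate.

For $i<\lambda<\kappa$, let the sieve $U_i$ on $\Gamma$ be generated by $(g_{ik})_{k<\mu_i}$. For each $\sigma\in\prod_i\mu_i$ form the joint pullback over $\Gamma$ of the maps $g_{i\sigma(i)}$. If a map lies in every $U_i$, we can choose for each $i$ a generator and a factorization through it. So the map factors through one of these joint pullbacks, which therefore generate $\bigcap_iU_i$. The set $\prod_i\mu_i$ is pure, and it has size less than $\kappa$ by inaccessibility.

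Let $f:\Delta\to\Gamma$ and let $U$ be generated by maps $g_k$ into $\Delta$. A map $h:\Theta\to\Gamma$ lies in $\forall_fU$ exactly when $\Theta\times_\Gamma\Delta$ is empty or its projection to $\Delta$ factors through some $g_k$. Hence $\forall_fU$ is generated by the inclusion of $\Gamma\setminus\operatorname{im}f$ together with the first projections of the sets
\[
\{(\gamma,s)\mid \gamma\in\Gamma,\ s\text{ is a section of $g_k$ over }f^{-1}(\gamma)\}.
\]

Finally, if $U$ is generated by maps $f_i$, then $(U\Rightarrow U')=\bigcap_i\forall_{f_i}f_i^*U'$.
\end{proof}

\begin{lemma}\label{separation}
The name $\widehat\Mn$ is forced to be closed under bounded separation.
\end{lemma}

\begin{proof}
Write $\sem\theta$ for the sieve of maps along which $\theta$ is forced. If $a$ is generated by the pairs $(f_i,a_i)$, then
\[
\sem{\exists x\in a\,\theta(x)}=\bigcup_i\exists_{f_i}\sem{\theta(a_i)},\qquad
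\sem{\forall x\in a\,\theta(x)}=\bigcap_i\forall_{f_i}\sem{\theta(a_i)}.
\]
The formula $a=b$ is equivalent to $\forall x\in a\,\exists y\in b\,(x=y)\wedge\forall y\in b\,\exists x\in a\,(x=y)$. So Lemma~\ref{sieves} and induction on the rank of $a$ show that $\sem{a=b}$ is small for all $a,b$ in $\Mn$. By induction on formulas, $\sem\theta$ is then small for every bounded $\theta$ with parameters in $\Mn$.

The subset $\{x\in a\mid\theta(x)\}$ is generated by the pairs $(f_ig,\,a_i\cdot g)$, where $g$ ranges over generators of $\sem{\theta(a_i)}$. Hence it belongs to $\Mn$.
\end{proof}

\begin{lemma}\label{universe}
The name $\widehat\Mn$ is forced to be a universe.
\end{lemma}

\begin{proof}
Only clause (3) remains. Let $K=V_\alpha(\TT)$ for a limit ordinal $\alpha<\kappa$. Let $\DD$ consist of the maps $f:\Delta\to\Gamma$ for which some $e:\Delta\to K$ is injective on each fibre of $f$. This class contains the identities and is closed under nonempty pullbacks. It is closed under composition because $K$ is closed under ordered pairs.

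Let $\lambda<\kappa$ be uncountable and regular, and put $\Hn=\Hn_{\DD,\lambda}$. This system increases with $\alpha$ and $\lambda$. By induction on rank, every name in $\Mn$ belongs to $\Hn$ for sufficiently large $\alpha,\lambda<\kappa$. In view of Lemma~\ref{regular}, it suffices to prove that $\widehat\Hn\in\Mn(1)$.

We show by induction on $\xi\le\lambda$ that there are fewer than $\kappa$ names in $\Hn$ such that every name in $\Hn$ of rank less than $\xi$ is a restriction of one of them. The case $\xi=\lambda$ is what we need. At limits we choose such families for the smaller ordinals and take their union.

Suppose that $y_k\in\Hn(\Theta_k)$, for $k<\mu$, is such a family for $\xi$. For $\nu<\lambda$ and $\sigma:\nu\to\mu$, let $\Theta_\sigma$ be the set of all sequences $w=(w_i)_{i<\nu}$ in which $w_i$ is a partial function from $K$ to $\Theta_{\sigma(i)}$. Put
\[
D_i=\{(w,z)\in\Theta_\sigma\times K\mid z\in\operatorname{dom}w_i\}.
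\]
The projection $p_i:D_i\to\Theta_\sigma$ lies in $\DD$, and evaluation gives $v_i:D_i\to\Theta_{\sigma(i)}$. Let $y_\sigma\in\Hn(\Theta_\sigma)$ be generated by the pairs $(p_i,\,y_{\sigma(i)}\cdot v_i)$. There are fewer than $\kappa$ of these names.

Now let $a\in\Hn(\Gamma)$ have rank at most $\xi$, with generators $(f_i,a_i)_{i<\nu}$. Choose maps $e_i$ witnessing $f_i\in\DD$, and choose $\sigma(i)$ and $u_i$ with $a_i=y_{\sigma(i)}\cdot u_i$. Define $h:\Gamma\to\Theta_\sigma$ by
\[
h(\gamma)_i=\{(e_i(\delta),u_i(\delta))\mid f_i(\delta)=\gamma\}.
\]
The pullback of $p_i$ along $h$ is isomorphic to $f_i$, and $v_i$ corresponds to $u_i$ under this isomorphism. By (G2), $a=y_\sigma\cdot h$.
\end{proof}

\begin{lemma}\label{dc}
Dependent choice is forced for total relations on elements of $\widehat\Mn$.
\end{lemma}

\begin{proof}
Let $a\in\Mn(\Gamma)$ have generators $(f_i:\Delta_i\to\Gamma,\,a_i)_{i<\lambda}$. Suppose that $\Gamma$ forces $x_0\in a$ and $\forall x\in a\,\exists y\in a\,\rho(x,y)$. For each $i$ choose an index $k(i)$ and a map $g_i:\Delta_i\to\Delta_{k(i)}$ such that
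\[
f_{k(i)}g_i=f_i\qquad\text{and}\qquad\Delta_i\Vdash\rho(a_i,\,a_{k(i)}\cdot g_i).
\]
Write $x_0=a_{i_0}\cdot u_0$ with $f_{i_0}u_0=\id$. Define $i_{n+1}=k(i_n)$, $u_{n+1}=g_{i_n}u_n$ and $x_n=a_{i_n}\cdot u_n$. Then $f_{i_n}u_n=\id$ for all $n$, so $\Gamma$ forces $x_n\in a$ and $\rho(x_n,x_{n+1})$. The pairs $(\id,\langle\check n,x_n\rangle)$ generate the required sequence.
\end{proof}

\subsection{The graded graph}

The presheaf model has no atoms, so we must code the nodes of $\TT$ by sets. Let $\TT^+$ be the set of nodes other than the root, and let $\iota,\pa:\TT^+\to\TT$ be the inclusion and the parent map. Define two names in $\Mn(\TT)$, each with a single generator:
\[
d\text{ is generated by }(\pa,\emptyset),\qquad c\text{ is generated by }(\pa,\,d\cdot\iota).
\]
For $x:\Gamma\to\TT$, the pair $(g,\emptyset)$ belongs to $d\cdot x$ exactly when $xg$ factors through $\pa$. Thus $d\cdot x$ records where children of the values of $x$ can be chosen. Regarding $t\in\TT$ as a map $1\to\TT$, we have
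\[
c\cdot t=\{(\Delta\to1,\ d\cdot u)\mid u:\Delta\to\Ch(t)\}.
\]

\begin{lemma}\label{code}
If $x,x':\Gamma\to\TT$ and $c\cdot x=c\cdot x'$, then $x=x'$.
\end{lemma}

\begin{proof}
By restricting along the points of $\Gamma$, it suffices to refute $c\cdot t=c\cdot t'$ for distinct nodes $t,t'$.

Let $j$ be the inclusion of $\Ch(t)$ in $\TT$. The equation gives $u:\Ch(t)\to\Ch(t')$ with $d\cdot j=d\cdot u$. Let $g$ be the first projection of $\{(s,r)\mid s\in\Ch(t),\ r\in\Ch(u(s))\}$. Since $ug$ factors through $\pa$, so does $jg$. Hence there is a function $v\in\NN$ with $v(s,r)\in\Ch(s)$ for all such pairs $(s,r)$.

Let $E$ be a support of $v$ containing $t'$. Pick $s\in\Ch(t)\setminus E$ and $r\in\Ch(u(s))$. The proper ancestors of $r$ are $u(s)$ and nodes of $E$, and $u(s)\ne s$ because $t\neq t'$. So $r$ is not a proper descendant of $s$. The automorphism exchanging the cone of $v(s,r)$ with the cone of another child of $s$ therefore fixes $s$, $r$ and every node of $E$. But it moves $v(s,r)$, a contradiction.
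\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
We take the presheaf model, with $M=\widehat\Mn$. Lemmas~\ref{ambient}, \ref{universe} and~\ref{dc} give the axioms, the universe and (a).

Let $T_n$ be generated by the map $\TT_n\to1$ paired with the restriction of $c$ to $\TT_n$. Let $R$ be generated by the maps $\TT_{n+1}\to1$, for $n\in\omega$, paired with the restrictions of $\langle c\cdot\pa,\,c\cdot\iota\rangle$. These names, and the name of the sequence $(T_n)_n$, belong to $\Mn(1)$.

By Lemma~\ref{code}, the elements of $T_n$ at stage $\Gamma$ correspond bijectively to the maps $x:\Gamma\to\TT_n$, through $x\mapsto c\cdot x$. Two elements $x,y$ are related by $R$ exactly when $y(\gamma)$ is a child of $x(\gamma)$ for all $\gamma$. Since stages are nonempty, the $T_n$ are forced to be disjoint. So we have a graded graph.

For (b), let $X$ be generated by the pairs $(\id_1,\,c\cdot t)$ for all $t\in\TT$. Its elements at any stage correspond to the constant maps. It is forced to be serial because every node has a child, and it contains the code $t_0$ of the root.

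For (c), suppose that $\Gamma$ forces $(L_k)_k$ to be an infinite fan. Existential quantifiers are witnessed at the same stage. So each $L_k$ has a numeral as its length, and its entries correspond to unique maps $x_{k,i}:\Gamma\to\TT_k$. Fix $\gamma\in\Gamma$. By Lemma~\ref{perm}(3), all the atoms $x_{k,i}(\gamma)$ lie in one support $E$. There are finitely many of them on each level, and they include paths from the root of every finite length. K\"onig's lemma, applied outside $\NN$, gives an infinite branch in $E$. This is a contradiction.
\end{proof}

\section{The unprovability of coinduction with countable choice and Church's Thesis}

From now on we assume that $\ZFC$ is consistent with an inaccessible cardinal.

\begin{theorem}\label{main}
$\CZF+\UREA+\ACw$ proves none of $\Ser$, $\Pos$, $\NID$, the Set Generation Axiom, $\RRS$ and $\Coeq$.
\end{theorem}

\begin{proof}
We show that a proof of any of them would make the theory of Theorem~\ref{model} inconsistent. Reasoning in that theory, note first that
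\begin{equation}\label{none}
\text{no serial subset of $T$ containing $t_0$ belongs to $M$.}
\end{equation}
Otherwise (a) would give an infinite $R$-sequence starting at $t_0$, and hence an infinite fan.

\smallskip
\emph{The principle $\Ser$.} If it were provable, Corollary~\ref{witness} would put the largest serial subset of $T$ in $M$. That subset includes $X$, contradicting \eqref{none}. The next three principles on the list imply $\Ser$.

\smallskip
\emph{The scheme $\RRS$.} Let $\chi(t)$ say that $t$ belongs to some serial subset of $T$. By (b) $\chi(t_0)$ holds, and by \eqref{none} $\chi^*(t_0)$ is false. Put
\[
\varphi(t)\ \equiv\ t\in T\wedge(\chi(t_0)\rightarrow\chi(t)).
\]
Then both $\varphi(t)$ and $\varphi^*(t)$ are equivalent to $\chi(t)$. The class defined by $\chi$ is serial and is included in $M$. Hence the translation of ``the class defined by $\varphi$ is serial and includes $\{t_0\}$'' holds. If $\RRS$ were provable, Theorem~\ref{star} would give a serial subset of $T$ in $M$ containing $t_0$, contradicting \eqref{none}.

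\smallskip
\emph{The principle $\Coeq$.} Given a relation $R$ on a set $T$, let $Z$ be the formal topology on $\List(T)$ in which $a\cov U$ holds when some $b\in U$ has all its entries among those of $a$. It is inductively generated, and all its basic opens are positive. Its opens are the sets $U$ such that $a\cov U$ implies $a\in U$, and their joins and meets are unions and intersections.

Every relation $Q$ on $T$ determines a morphism $Z\to Z$ with inverse image
\[
Q^{-}U=\{a\mid\text{for some $b\in U$, each entry $y$ of $b$ has an entry $x$ of $a$ with }xQy\}.
\]
Indeed, $Q^-$ preserves unions. It preserves the top element by taking $b$ empty, and binary meets by concatenating witnesses.

Let $R'$ be the union of $R$ with equality, and call an open $U$ \emph{balanced} if $R^-U=R'^-U$. Suppose that the two morphisms have a coequalizer. Opens are the same as morphisms into the Sierpi\'nski topology. So the balanced opens are exactly the inverse images of the opens of the coequalizer. The inverse images of its basic opens then form a set $\GG$ of balanced opens such that every balanced open is a union of members of $\GG$.

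If $\Coeq$ were provable, Corollary~\ref{witness} would give such a set $\GG\in M$ for our graph. Let $\Diamond X$ be the set of lists having an entry in $X$. We have $R'^-\Diamond X=\Diamond X\cup R^-\Diamond X$, and $\Diamond X\subseteq R^-\Diamond X$ because $X$ is serial. So $\Diamond X$ is balanced, and some $U\in\GG$ satisfies $(t_0)\in U\subseteq\Diamond X$.

Now $U\in M$, every list in $U$ is nonempty, and $U\subseteq R'^-U=R^-U$. By (a) there is a sequence $(L_k)_k$ in $U$, with $L_0=(t_0)$, in which every entry of $L_{k+1}$ is an $R$-successor of an entry of $L_k$. Tracing entries backwards shows that this is an infinite fan, contradicting (c).
\end{proof}

All these principles hold in $\ZFC$, so they are independent of $\CZF^+$. The same follows for the equivalents of the elementary and finitary principles established in \cite{HIKN}.

\begin{corollary}\label{church}
$\CZF+\REA+\ACw+\CT$ proves none of $\Ser$, $\Pos$, $\NID$ and the Set Generation Axiom.
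\end{corollary}

\begin{proof}
We use Kleene realizability for set theory as developed in \cite{Rathjen}. There names are sets of pairs of a number and a name, and the realizers of an atomic formula form a set. Every theorem of $\CZF+\REA+\ACw+\CT$ is realized, provably in $\CZF+\REA+\ACw$. By Theorem~\ref{main}, it suffices to show in $\CZF$ that if $\Ser$ is realized, then it holds.

Put $x^\circ=\{(0,y^\circ)\mid y\in x\}$. By Set Induction, if $x^\circ=y^\circ$ is realized then $x=y$. Given a relation $R$ on a set $T$, let $\dot R$ consist of the pairs $(0,\langle x^\circ,y^\circ\rangle)$ with $xRy$, where the brackets denote the internal ordered pair. Suppose that $Y$ is realized to be the largest $\dot R$-serial subset of $T^\circ$, and form the set
\[
Y'=\{t\in T\mid t^\circ\in Y\text{ is realized}\}.
\]

If $X\subseteq T$ is serial, then $X^\circ$ is realized to be a serial subset of $T^\circ$. The realizer is built from $0$ and the uniform realizer of reflexivity. Hence $X^\circ\subseteq Y$ is realized, and $X\subseteq Y'$.

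If $t\in Y'$, then there is a name $v$ for which $v\in Y$ and $\langle t^\circ,v\rangle\in\dot R$ are realized. So $t^\circ=x^\circ$ and $v=y^\circ$ are realized for some $x,y$ with $xRy$. It follows that $tRy$ and $y\in Y'$. Thus $Y'$ is the largest serial subset of $T$.
\end{proof}

\section{The positivity relation of the formal Cantor space}

Here we move the counterexample into the binary tree. The idea is to give each vertex of the graph a generic bit, and to consider the strings which can be read along chains. A vertex is allowed to receive both bits, because equality of vertices need not be decidable.

We reason in $\CZF+\UREA$ and fix a graded graph. Let $P=\List(T\times2)$, and put $q\le p$ when every entry of $p$ is an entry of $q$. The concatenation $pq$ is a meet of $p$ and $q$, and the empty list $\varepsilon$ is the top element. For a list $\vec t=(t_1,\dots,t_m)$ of vertices let
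\[
C(p,\vec t\,)=\{\,p\,((t_1,b_1),\dots,(t_m,b_m))\mid b_1,\dots,b_m\in2\,\}.
\]
For a downward closed class $U\subseteq P$, put $p\cov U$ if $C(p,\vec t\,)\subseteq U$ for some $\vec t$.

This relation is reflexive, and it is stable under passing to $q\le p$. It is also transitive. Indeed, if each element of $C(p,\vec t\,)$ is covered by $U$, choose a witnessing list for each of the $2^m$ assignments of bits, and concatenate these lists with $\vec t$. So we have a set-presented formal topology in which every cover is inhabited.

By \cite{Gambino06}, the Heyting-valued interpretation over a set-presented formal topology validates $\CZF$, and bounded formulas have sets as truth values. We use it in forcing notation. In this section names are sets of pairs $(y,r)$ of a name and a condition, and $\check s$ is the canonical name of a string $s$. The clauses we need are
\begin{align*}
p\Vdash x\in a&\iff p\cov\{q\mid\exists(y,r)\in a\ (q\le r\wedge q\Vdash x=y)\},\\
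p\Vdash\exists x\,\varphi(x)&\iff p\cov\{q\mid\exists x\ q\Vdash\varphi(x)\},\\
p\Vdash\forall x\in a\,\varphi(x)&\iff\forall(y,r)\in a\ \ pr\Vdash\varphi(y).
\end{align*}

\begin{lemma}\label{preserve}
The axiom $\UREA$ is forced.
\end{lemma}

\begin{proof}
Given a name $a$, take a union-closed regular set $A$ containing $a$, $\omega$ and $P$. By regularity $A$ contains all its finitely enumerable subsets, so it is closed under ordered pairs. Let $\dot A=\{(x,\varepsilon)\mid x\in A\text{ is a name}\}$. It is forced to be transitive and to contain $a$.

The union of a name $x\in A$ has the name $\{(z,rr')\mid(y,r)\in x,\ (z,r')\in y\}$. This lies in $A$, by regularity and closure under unions.

Suppose that $x\in A$ and $p\Vdash\forall u\in x\,\exists v\in\dot A\,\varphi(u,v)$. For each $(y,r)\in x$ there is a finitely enumerable set of pairs $(v,q)$, with $v\in A$ and $q\Vdash\varphi(y,v)$, whose second components form a set $C(pr,\vec t\,)$. Any such set of pairs belongs to $A$. Collect these sets over $x$ by regularity, and take their union. The result is a name $b\in A$ with $p\Vdash\varphi[x,b]$.
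\end{proof}

\begin{theorem}\label{cantor}
$\CZF+\UREA$ does not prove $\Spr$.
\end{theorem}

\begin{proof}
Say that $p$ \emph{labels} a string $s\in2^n$ if there is a chain $u_0,\dots,u_{n-1}$ such that $(u_k,s_k)$ is an entry of $p$ for every $k<n$. Put $\dot W=\{(\check s,p)\mid p\text{ labels }s\}$. Then
\begin{equation}\label{label}
p\Vdash\check s\in\dot W\iff p\cov\{q\mid q\text{ labels }s\}.
\end{equation}

Suppose that $\CZF+\UREA$ proves $\Spr$. By Lemma~\ref{preserve} it proves that $\Spr$ is forced. Since covers are inhabited, it therefore proves that for every graded graph there are a condition $p_0$, a name $Y$ and a set $Z$ such that
\begin{gather*}
p_0\Vdash Y\text{ is the largest spread included in }\dot W,\\
Z=\{(p,s)\mid p\le p_0,\ p\text{ labels }s,\ p\Vdash\check s\in Y\}.
\end{gather*}
We now reason in the theory of Theorem~\ref{model}. By Corollary~\ref{witness} there are such $p_0,Y,Z$ for its graph, with $Z\in M$.

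\smallskip
\emph{The set $Z$ is inhabited.} Define $\dot X$ like $\dot W$, but using only chains inside the serial set $X$. It is forced to be included in $\dot W$, to be closed under initial segments, and to contain the empty string.

Suppose that $q$ labels $s$ by a chain in $X$. This chain can be prolonged by a vertex $t\in X$; for the empty chain take $t_0$. The two elements of $C(q,(t))$ label $s0$ and $s1$ respectively, by chains in $X$. Hence $\dot X$ is forced to be a spread. So $p_0\Vdash\dot X\subseteq Y$, and $Z$ contains the pair of $p_0$ and the empty string.

\smallskip
\emph{A total relation on $Z$.} Let $L_k(p,i)$ list the vertices $t\in T_k$ for which $(t,i)$ is an entry of $p$, in their order of occurrence. This makes sense because levels and bits are decidable. We claim that for every $(p,s)\in Z$, with $s$ of length $n$, there is $(q,si)\in Z$ such that
\begin{equation}\label{frozen}
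L_k(q,s_k)=L_k(p,s_k)\qquad\text{for all }k<n .
\end{equation}
Indeed, $p$ forces that $s0$ or $s1$ belongs to $Y$, and hence to $\dot W$. By \eqref{label} and transitivity of the cover, there is a list $\vec t$ such that every $q\in C(p,\vec t\,)$ satisfies $(q,si)\in Z$ for some $i$. Choose $q$ by giving the bit $1-s_k$ to each entry of $\vec t$ of level $k<n$, and the bit $0$ to the other entries. Then \eqref{frozen} holds.

\smallskip
\emph{An infinite fan.} By (a) there is a sequence $(p_n,s^n)_n$ in $Z$, starting from $p_0$ and the empty string, in which each term is related to the next as in the claim. Put $L_k=L_k(p_{k+1},s^{k+1}_k)$. By \eqref{frozen} we have $L_k=L_k(p_n,s^n_k)$ whenever $n>k$. Since $p_n$ labels $s^n$, there is a chain of length $n$ passing through $L_0,\dots,L_{n-1}$. Thus $(L_k)_k$ is an infinite fan, contradicting (c).
\end{proof}

The same conclusion holds for the formal Baire space, since its splitting subsets included in $2^{<\omega}$ are the spreads.

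Let $\emttind$ be the extensional level of the Minimalist Foundation with inductively generated covers, as defined in \cite{MMR21}.

\begin{corollary}\label{mf}
In $\emttind$ there is no small proposition $l\ltimes W$, depending on a binary string $l$ and a subset $W$ of binary strings, for which the rules of the coinductive positivity relation of the formal Cantor space are derivable.
\end{corollary}

\begin{proof}
The set-theoretic interpretation of the extensional level in $\CZF$ \cite{M09} sends power collections to classes of subsets, and small propositional functions on a set to subsets. It extends to an interpretation of $\emttind$ in $\CZF+\REA$, because there inductively generated covers are sets and satisfy induction for all formulas \cite{Aczel86}.

By the reflexivity and splitting rules, $\{l\mid l\ltimes W\}$ would be interpreted as a spread included in $W$. By the coinduction rule, applied to membership in a subset variable, it would include every such spread. This contradicts Theorem~\ref{cantor}.
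\end{proof}

\begin{remark}
These results are compatible with the consistency proofs in \cite{MMR22}, which pass through interpretations validating dependent choice. Coinductive generation adds no consistency strength to $\CZF+\REA$, but it is a new principle of set existence.
\end{remark}

\subsection*{Conclusions}

In the set theory $\CZF+\REA$ and at the extensional level of the Minimalist Foundation, the coinductive generation of positivity relations has to be postulated separately from the inductive generation of covers.

Some questions remain. We have not eliminated the inaccessible cardinal from the consistency assumption. We have shown that $\Spr$ is unprovable, but not that its negation is consistent with $\CZF$. Finally, Theorem~\ref{star} does not extend to full Separation. So our method does not decide whether $\NID$ follows from $\CZF$ with full Separation, or whether $\RRS$ is provable in $\IZF$.

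\end{document}
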